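# Canonical traces and Teter numbers of truncated Gorenstein rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gasanova, Herzog, Hibi and Moradi proved that the truncations $A/\mathfrak m^k$ of a graded Artinian complete intersection in two variables, over an infinite field, are of Teter type. We prove this in any number of variables and over any field, and we compute the canonical trace. The result is part of a theorem on local rings with Gorenstein associated graded ring. We also prove their conjecture on monomial complete intersections. Finally, we disprove their expectation that all truncations of Artinian Gorenstein algebras are of Teter type. Every Teter number occurs, both for local complete intersections in two variables and for graded Gorenstein algebras in three variables.

## 1. Introduction

Let $R$ be a Cohen–Macaulay local ring with canonical module $\omega_R$. The *canonical trace* $\operatorname{tr}(\omega_R)$ is the sum of the images of all homomorphisms $\omega_R\to R$. The *Teter number* is the least number of homomorphisms whose images sum to $\operatorname{tr}(\omega_R)$. A non-Gorenstein ring is *of Teter type* if this number is 1. It is of Teter type *in the (multi)graded sense* if the single map can be chosen (multi)homogeneous.

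These notions are due to Gasanova, Herzog, Hibi and Moradi [GHHM], whose arXiv numbering we follow. They showed that generically Gorenstein rings are never of Teter type, and then concentrated on Artinian rings. Throughout, $\mathfrak m$ denotes the (graded) maximal ideal of the ring at hand, and $K$ is an arbitrary field.

### Previous results

Theorem 2.12 of [GHHM] treats graded Artinian complete intersections $A=K[x,y]/(f,g)$, where $K$ is infinite or $f,g$ are monomials. It shows that $A/\mathfrak m^k$ is of Teter type whenever $k\ge2$ and $\mathfrak m^k\ne0$, and its proof computes the trace.

For $A=K[x_1,\dots,x_n]/(x_1^{a_1+1},\dots,x_n^{a_n+1})$, Theorems 3.11 and 3.13 of [GHHM] determine the trace of $A/(0:\mathfrak m^q)$ when $q\le\min a_i$ or when all $a_i=1$. In these cases they also decide whether the ring is of Teter type in the multigraded sense.

Two problems are posed there, after Theorems 2.12 and 3.11 respectively.

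* **Expectation.** If $A$ is an Artinian local Gorenstein $K$-algebra, $k\geq2$ and $\mathfrak m^k\neq0$, then $A/\mathfrak m^k$ is of Teter type.
* **Conjecture.** If $A$ is the monomial complete intersection above and $\dim A_1<\dots<\dim A_q$, then $A/(0:\mathfrak m^q)$ has canonical trace $\mathfrak m^q$ and is of Teter type in the multigraded sense.

Ananthnarayan [A2, Theorem 3.13] computed the trace for a power series ring modulo a power of a parameter ideal, and in particular modulo $\mathfrak m^k$. Miyashita gave a combinatorial membership test for the trace of an Artinian monomial algebra [M1, Theorem 3.1]. He also bounded the trace for polynomial rings modulo powers of ideals in characteristic zero [M2]. I know of no earlier solution to either problem.

### New results

Let $A$ be a Noetherian local ring with residue field $K$, or a standard graded $K$-algebra. Write its $\mathfrak m$-adic associated graded ring as
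$$\operatorname{gr}A=S/I,\qquad S=K[x_1,\dots,x_n],\qquad I\subseteq(x_1,\dots,x_n)^2.$$
We assume $n\ge2$, since otherwise every truncation is Gorenstein. Let $s$ be the degree of the $h$-polynomial of $\operatorname{gr}A$. When $A$ is Artinian, $s$ is the top degree of $\operatorname{gr}A$, and we let $D$ be the largest degree of a minimal generator of $I$.

**Theorem A.** *Suppose that $\operatorname{gr}A$ is Gorenstein, $k\ge2$ and $\mathfrak m^k\neq0$. Put $R=A/\mathfrak m^k$. In each of the following cases, $R$ is of Teter type and $\operatorname{tr}(\omega_R)=\mathfrak m^\nu R$.*

* *(a) $\dim A\ge2$, with $\nu=k-1$.*
* *(b) $\dim A=1$, with $\nu=\min\{k-1,\,s\}$.*
* *(c) $\dim A=0$ and $k\ge D$, with $\nu=\min\{k-1,\,s+1-k\}$.*
* *(d) $\dim A=0$ and $\operatorname{gr}A$ is a complete intersection, with $\nu=\min\{k-1,\,s+1-k,\,s+1-D\}$.*

*If $A$ is graded, then $R$ is of Teter type in the graded sense.*

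The graded case of (d) with $n=2$ is [GHHM, Theorem 2.12], without the hypothesis on the field.

For arbitrary graded Gorenstein algebras we determine the initial degree of the trace.

**Theorem B.** *Let $A=S/I$ be graded, Artinian and Gorenstein, and let $2\le k\le s$. Let $\iota$ be the least degree in which $\operatorname{Hom}_S(I,\mathfrak m^kA)$ is nonzero. Then the least degree in which the canonical trace of $A/\mathfrak m^k$ is nonzero equals*
$$\min\{k-1,\ s+1-k,\ s+1-k+\iota\}.$$

The monomial case has a complete answer.

**Theorem C.** *Let $A=S/(x_1^{a_1+1},\dots,x_n^{a_n+1})$ with $1\le a_1\le\dots\le a_n$, so that $s=\sum a_i$. Let $1\le q\le s-1$ and $R=A/(0:\mathfrak m^q)$. Then*
$$\operatorname{tr}(\omega_R)=\mathfrak m^{\min\{q,\ s-q,\ s-a_n\}}R,$$
*and $R$ is of Teter type in the graded sense. It is of Teter type in the multigraded sense if and only if*
$$\sum_{i=1}^n\min\{a_i,\,s-q\}\le2(s-q).$$
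*In particular, the Conjecture holds.*

The Expectation, however, is false.

**Theorem D.** *For every field $K$ and every $N\ge2$, each of the following classes contains a $K$-algebra $G$ such that, for some $k\geq 2$ with $\mathfrak m^k\ne0$, the ring $G/\mathfrak m^k$ has Teter number exactly $N$:*

1. *Artinian local complete intersections of embedding dimension 2;*
2. *standard graded Artinian Gorenstein algebras of embedding dimension 3.*

*For $N=2$, the example in (2) can be chosen with $k=D-1$.*

So the bound $k\ge D$ in Theorem A(c) is sharp, and in (d) it is not enough that $A$ itself be a complete intersection. Both embedding dimensions in Theorem D are minimal. For (2), this is because graded Artinian Gorenstein algebras in two variables are complete intersections.

## 2. Homomorphisms from the canonical module of a graded truncation

All tensor products are over $K$. Let $R$ be a graded Artinian quotient of $S$ with top degree $t$. We use the canonical module
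$$W=\operatorname{Hom}_K(R,K),\qquad\text{graded by }W_i=\operatorname{Hom}_K(R_{t-i},K).$$
If the socle of $R$ is $R_t$, then $W$ is generated in degree 0.

Identify $R\otimes R$ with $\operatorname{Hom}_K(W,R)$ by sending $a\otimes b$ to the map $w\mapsto w(b)a$. If $z$ corresponds to $\varphi$, then $(x_i\otimes1)z$ corresponds to $w\mapsto x_i\varphi(w)$, and $(1\otimes x_i)z$ corresponds to $w\mapsto\varphi(x_iw)$. Put $\delta_i=x_i\otimes1-1\otimes x_i$. Then
$$\operatorname{Hom}_R(W,R)_j=\{z\in(R\otimes R)_{t+j}:\ \delta_1z=\dots=\delta_nz=0\}.\tag{1}$$
This is a Koszul form of the description by $\operatorname{Tor}^S_n(R,R)$ used in [GHHM, §2], which goes back to Vasconcelos.

For a graded $S\otimes S$-module $L$, let $H^p(L)_d$ be the $p$-th cohomology of the strand
$$0\to L_d\to L_{d+1}\otimes K^n\to L_{d+2}\otimes{\textstyle\bigwedge^2}K^n\to\cdots$$
of the Koszul complex on $\delta_1,\dots,\delta_n$. Serre's reduction to the diagonal [S, Chapter V] gives, for graded $S$-modules $M$ and $M'$, natural isomorphisms
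$$H^p(M\otimes M')_d\cong\operatorname{Tor}^S_{n-p}(M,M')_{d+n}.\tag{2}$$

In the rest of this section $A=S/I$ is graded, $J=\mathfrak m^kA\ne0$, $R=A/J$ and $t=k-1$. The next lemma lets us work with the resolution of $A$ in place of that of $R$.

**Lemma 2.1.** *Fix $j<t$ and put $T_i(M)=\operatorname{Tor}_i^S(A,M)_{n+t+j}$. There is an exact sequence*
$$0\to T_n(J)^{2}\to T_n(A)\to\operatorname{Hom}_R(W,R)_j\to T_{n-1}(J)^{2}\to T_{n-1}(A).$$
*Under (2), the last map is induced by the inclusions of $A\otimes J$ and $J\otimes A$ in $A\otimes A$.*

*Proof.* The kernel of $A\otimes A\to R\otimes R$ is $L=A\otimes J+J\otimes A$. The surjection $(A\otimes J)\oplus(J\otimes A)\to L$ has kernel isomorphic to $J\otimes J$. It is therefore bijective in degrees at most $2t+1$.

Put $d=t+j$. The groups $H^0(L)_d$ and $H^1(L)_d$ involve only the degrees $d$, $d+1$ and $d+2$, and $d+2\le2t+1$. Hence
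$$H^p(L)_d=H^p(A\otimes J)_d\oplus H^p(J\otimes A)_d\qquad(p=0,1).$$
Now take the long exact cohomology sequence of $0\to L\to A\otimes A\to R\otimes R\to0$, and apply (1) and (2). ∎

**Proposition 2.2.** *In cases (a), (b) and (c) of Theorem A, with $A$ graded, $\operatorname{Hom}_R(W,R)_j=0$ for all $j<\nu$.*

*Proof.* Since $\nu\le t$, it suffices by Lemma 2.1 to show that $T_n(A)=T_{n-1}(J)=0$. Let $F_\bullet$ be the minimal free resolution of $A$ over $S$. It is self-dual of length $n-\dim A$.

In case (a), $F_n=F_{n-1}=0$.

In case (b), $F_n=0$ and $F_{n-1}=S(-s-n+1)$. So $T_{n-1}(J)$ embeds in $J_{k+j-s}$, which is zero for $j<s$.

In case (c), let $d_i\le D$ be the degrees of the minimal generators of $I$. Self-duality gives
$$F_n=S(-s-n),\qquad F_{n-1}=\bigoplus_iS(-s-n+d_i).\tag{3}$$
Put $e=t+j-s$, which is negative because $j<s+1-k$. Then $T_n(A)$ embeds in $A_e=0$. Also $T_{n-1}(J)$ is a subquotient of $\bigoplus_iJ_{e+d_i}$, which is zero because $e+d_i<D\le k$. ∎

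**Proof of Theorem B.** We show that for $j<t$ and $e=t+j-s$,
$$\dim_K\operatorname{Hom}_R(W,R)_j=\dim_KA_e+\dim_K\operatorname{Hom}_S(I,J)_e.\tag{4}$$

Self-duality of $F_\bullet$ gives natural isomorphisms
$$\operatorname{Tor}^S_{n-p}(A,M)\cong\operatorname{Ext}^p_S(A,M)(-s-n).$$
If $M$ is an $A$-module, then $\operatorname{Ext}^0_S(A,M)=M$ and $\operatorname{Ext}^1_S(A,M)=\operatorname{Hom}_S(I,M)$. Since $e<k$, we get
$$T_n(J)=J_e=0,\qquad T_n(A)=A_e,\qquad T_{n-1}(J)=\operatorname{Hom}_S(I,J)_e.$$

Under these identifications, $H^1(A\otimes J)\to H^1(A\otimes A)$ is the inclusion $\operatorname{Hom}_S(I,J)\subseteq\operatorname{Hom}_S(I,A)$. As $J=0:(0:J)$, its image is exactly the submodule annihilated by $0:J$.

The flip $a\otimes b\mapsto b\otimes a$ changes the sign of each $\delta_i$, so it induces an automorphism of $H^1(A\otimes A)$. This automorphism is $S$-linear, because $x_i\otimes1$ and $1\otimes x_i$ act identically on Koszul cohomology. It therefore preserves the submodule annihilated by $0:J$.

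It follows that $H^1(A\otimes J)$ and $H^1(J\otimes A)$ inject into $H^1(A\otimes A)$ with the same image. The kernel of the last map in Lemma 2.1 is thus isomorphic to $T_{n-1}(J)$. This proves (4).

The socle of $R$ is $R_t$, so $W$ is generated in degree 0. Hence the initial degree of the trace is the least $j$ with $\operatorname{Hom}_R(W,R)_j\ne0$. Every nonzero linear map $W_0\to R_t$ gives such a homomorphism with $j=t$. The theorem now follows from (4). ∎

## 3. Proof of Theorem A

We first pass from graded rings to local rings.

**Lemma 3.1.** *Let $R$ be an Artinian local ring such that the socle of $\operatorname{gr}R$ lies in the single degree $t$. Let $W$ be the canonical module of $\operatorname{gr}R$, graded as in Section 2.*

1. *$0:\mathfrak m^i=\mathfrak m^{t+1-i}$ for $0\le i\le t+1$.*
2. *There is a surjection $\omega_R\to\mathfrak m^t$.*
3. *If $\operatorname{Hom}_{\operatorname{gr}R}(W,\operatorname{gr}R)_j=0$ for all $j<\nu$, then $\operatorname{tr}(\omega_R)\subseteq\mathfrak m^\nu$.*

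*Proof.* (1) A nonzero form of degree at most $t-i$ is not annihilated by $(\operatorname{gr}R)_i$. Applying this to initial forms gives $0:\mathfrak m^i\subseteq\mathfrak m^{t+1-i}$. The reverse inclusion is clear.

(2) By (1), $\mathfrak m^t$ is the socle of $R$. The socle has the same $K$-dimension as $\omega_R/\mathfrak m\omega_R$.

(3) Put $E=\omega_R$. By Matlis duality and (1),
$$\mathfrak m^iE=0:_E(0:_R\mathfrak m^i)=0:_E\mathfrak m^{t+1-i}.$$
In particular $\mathfrak m^tE\cong K$. Multiplication gives pairings
$$\mathfrak m^iE/\mathfrak m^{i+1}E\ \times\ \mathfrak m^{t-i}/\mathfrak m^{t-i+1}\longrightarrow\mathfrak m^tE\cong K,$$
and hence a degree-preserving $\operatorname{gr}R$-linear map $\operatorname{gr}E\to W$. This map is injective because $0:_E\mathfrak m^{t-i}=\mathfrak m^{i+1}E$. Both modules have length $\ell(R)$, so it is an isomorphism.

Let $\varphi:E\to R$ be nonzero, and let $j$ be maximal with $\varphi(E)\subseteq\mathfrak m^j$. Then $\varphi$ induces a nonzero homomorphism $\operatorname{gr}E\to\operatorname{gr}R$ of degree $j$. Therefore $j\ge\nu$. ∎

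We also use the following standard fact [VV]. If the initial forms $g_1^*,\dots,g_c^*$ of elements of a Noetherian local ring $Q$ form a regular sequence on $\operatorname{gr}Q$, then
$$\operatorname{gr}\bigl(Q/(g_1,\dots,g_c)\bigr)=\operatorname{gr}Q/(g_1^*,\dots,g_c^*).\tag{5}$$

**Cases (a), (b) and (c).** Put $t=k-1$. The ring $\operatorname{gr}A$ has no socle in degrees less than $k$. So the socle of $\operatorname{gr}R=\operatorname{gr}A/(\operatorname{gr}A)_{\ge k}$ lies in degree $t$. Proposition 2.2 and Lemma 3.1(3) give $\operatorname{tr}(\omega_R)\subseteq\mathfrak m^\nu R$. In each case $\nu\ge1$, so $R$ is not Gorenstein.

It remains to find one surjection $\omega_R\to\mathfrak m^\nu R$. If $\nu=t$, use Lemma 3.1(2). Suppose that $\nu<t$. We claim that $R=G/\mathfrak m^k$ for an Artinian ring $G$ such that $\operatorname{gr}G$ is Gorenstein of socle degree $t+\nu$.

In case (c) we have $\nu=s-t$, so we take $G=A$.

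In case (b) we have $\nu=s<k$. Put $B=\operatorname{gr}A$ and $X=\operatorname{Proj}B$. The ring $B$ is one-dimensional and Cohen–Macaulay, with $a$-invariant $s-1<k$. Hence $B_k=H^0(X,\mathcal O_X(k))$. The scheme $X$ is finite, so every line bundle on it is trivial. Thus, even when $K$ is finite, some $g^*\in B_k$ vanishes nowhere on $X$. Such a form lies in no minimal prime of $B$, so it is a nonzerodivisor. Lift it to $g\in\mathfrak m^k$ and put $G=A/(g)$. By (5), $\operatorname{gr}G$ is Gorenstein of socle degree $s+k-1=t+\nu$. This proves the claim.

By Lemma 3.1(1), $G$ is Gorenstein and
$$\omega_R\cong0:_G\mathfrak m^k=\mathfrak m^\nu G.$$
As in [GHHM, Proposition 2.4], the projection $G\to R$ now restricts to the required surjection.

**Case (d).** Write $I=(f_1,\dots,f_n)$, with degrees $d_1\le\dots\le d_n=D$. Then
$$s+1-D=\sum_{i<n}(d_i-1).$$
If $D\le k$, the assertion is (c). Assume $D>k$, and let $c\le n-1$ be the number of indices with $d_i\le k$.

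By Cohen's structure theorem, $A=Q/\mathfrak a$ with $Q$ regular local of dimension $n$. Identify $\operatorname{gr}Q$ with $S$, choose $g_i\in\mathfrak a$ with initial form $f_i$, and put $A'=Q/(g_1,\dots,g_c)$. By (5), $\operatorname{gr}A'=S/(f_1,\dots,f_c)$. The surjection $A'/\mathfrak m^k\to R$ is an isomorphism, since the two rings have the same Hilbert function.

If $c=n-1$, apply (b) to $A'$. Its $h$-polynomial has degree $s+1-D$, so the exponent is $\min\{k-1,s+1-D\}=\nu$.

If $c\le n-2$, apply (a) to $A'$. Here $s+1-k>s+1-D\ge d_{n-1}-1\ge k$, so the exponent $k-1$ again equals $\nu$.

If $A$ is graded, all the rings and maps above can be chosen homogeneous. ∎

**Corollary 3.2.** *Let $A$ be Artinian with $\operatorname{gr}A=S/I$ Gorenstein. If $I$ is generated in two consecutive degrees, then $A/\mathfrak m^k$ is of Teter type for all $2\le k\le s$. This applies to every compressed graded Gorenstein algebra.*

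*Proof.* For $k\ge D$ use Theorem A(c). For $k<D$ the ideal $I$ has no nonzero forms of degree less than $k$. So $A/\mathfrak m^k$ is a truncation of an $n$-dimensional regular local ring, and (a) applies.

For a compressed algebra, $I$ has initial degree $p=\lfloor s/2\rfloor+1$. Then $F_{n-1}$ is generated in degrees at least $p+n-2$, and (3) gives $D\le s+2-p\le p+1$. ∎

The *Gorenstein colength* $g(R)$ is the least value of $\ell(G)-\ell(R)$ over all Artinian Gorenstein local rings $G$ mapping onto $R$.

**Corollary 3.3.** *In case (c) of Theorem A, if $2k\ge s+2$, then $g(R)=\ell(\mathfrak m^kA)$.*

*Proof.* Ananthnarayan [A1] proved that $g(R)\ge\ell(R/\operatorname{tr}(\omega_R))$. By Theorem A, the right side is $\ell(A/\mathfrak m^{s+1-k})=\ell(\mathfrak m^kA)$. The ring $A$ attains this bound. ∎

## 4. Proof of Theorem C

Put $t=s-q$ and $k=t+1$, so that $R=A/\mathfrak m^k$. Since $D=a_n+1$, the trace formula and the graded assertion follow from Theorem A(d).

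Put $b_i=\min\{a_i,t\}$, $b=\sum b_i$ and $G=S/(x_1^{b_1+1},\dots,x_n^{b_n+1})$. Then $R=G/\mathfrak m^k$. We have $b\ge k$: either $b=s$, or some $b_i=t$ and we use $n\ge2$. Theorem A(c), applied to $G$, gives
$$\operatorname{tr}(\omega_R)=\mathfrak m^{\min\{t,\,b-t\}}R.$$

If $b\le2t$, the map $\omega_R\cong\mathfrak m^{b-t}G\to\mathfrak m^{b-t}R$ is a multihomogeneous surjection onto the trace.

Suppose that $b>2t$. Then the trace is $R_t$, whose monomial basis is indexed by
$$P=\{\alpha\in\mathbb Z^n:\ 0\le\alpha_i\le b_i,\ \textstyle\sum\alpha_i=t\}.$$
The dual monomials $(x^\alpha)^*$, for $\alpha\in P$, minimally generate $\omega_R$ and have multidegrees $-\alpha$. So a surjection $\omega_R\to R_t$ of multidegree $\gamma$ would force $\gamma-P=P$, and in particular $\sum\gamma_i=2t$.

Since $b_i\le t<b-b_i$, the $i$-th coordinate has minimum $0$ and maximum $b_i$ on $P$. Hence $\gamma_i=b_i$ for every $i$. This gives $b=2t$, a contradiction, and proves the criterion.

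Finally, assume the hypothesis of the Conjecture, and put $h_i=\dim A_i$. As $h_0<h_1$, we have $h_{q-1}<h_q$. The Hilbert series
$$H(z)=\prod_i(1+z+\dots+z^{a_i})$$
is symmetric and unimodal, so $q\le s/2$. Moreover,
$$(1-z)H(z)=(1-z^{a_n+1})\prod_{i<n}(1+z+\dots+z^{a_i})$$
has no positive coefficient in degrees above $s-a_n$, so $q\le s-a_n$. Therefore the trace is $\mathfrak m^qR$, and $b\le s\le2(s-q)$. ∎

## 5. Proof of Theorem D

### Complete intersections in two variables

**Proposition 5.1.** *For $d\ge1$, let*
$$G=K[[x,y]]/(y^{2d+1}-x^{4d+1},\ x^{2d+1}y^d),\qquad R=G/\mathfrak m^{4d+1}.$$
*Then $R\ne G$, the trace is $\operatorname{tr}(\omega_R)=(y^d)+\mathfrak m^{2d}$, and $R$ has Teter number $d+1$.*

*Proof.* The two equations are coprime, so $G$ is an Artinian complete intersection. Its truncation is the monomial algebra
$$R=K[x,y]\big/\bigl((y^{2d+1},\,x^{2d+1}y^d)+(x,y)^{4d+1}\bigr).$$
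A monomial $x^py^q$ is nonzero in $R$ exactly when

* $q<d$ and $p+q\le4d$, or
* $d\le q\le2d$ and $p\le2d$.

Hence $\omega_R$ is minimally generated by the $d+1$ dual monomials
$$w=(x^{2d}y^{2d})^*,\qquad w_q=(x^{4d-q}y^q)^*\quad(0\le q<d).$$
In particular $R$ is not Gorenstein, so $R\neq G$.

Put $T=(y^d)+\mathfrak m^{2d}$. It has $d+1$ minimal generators, namely $y^d$ and $x^{2d-q}y^q$ for $0\le q<d$. The monomial basis shows that
$$0:x^{2d+1}=T,\qquad 0:y^d=(x^{2d+1},y^{d+1})\subseteq\mathfrak mT.$$
Now $x^{2d+1}w=0$ and $y^dw_q=0$. So every $\varphi:\omega_R\to R$ satisfies
$$\varphi(w)\in T,\qquad\varphi(w_q)\in\mathfrak mT\quad(0\le q<d).\tag{6}$$

Conversely, let $x^py^q$ be a minimal generator of $T$, and put
$$z=\sum_{i=0}^{2d+p}\ \sum_{j=q}^{2d}x^iy^j\otimes x^{2d+p-i}y^{2d+q-j}\ \in R\otimes R.$$
The product $(x\otimes1-1\otimes x)z$ telescopes, and it vanishes because $x^{2d+1+p}y^q=0$. Likewise $(y\otimes1-1\otimes y)z=0$, because $y^{2d+1}=0$. By (1), $z$ defines a homomorphism $\omega_R\to R$, and this homomorphism sends $w$ to $x^py^q$.

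Thus $\operatorname{tr}(\omega_R)=T$, and $d+1$ maps suffice to cover it. By (6), the image of any one map in $T/\mathfrak mT$ has dimension at most 1. So $d+1$ maps are necessary. ∎

Taking $d=N-1$ proves Theorem D(1). The first example is $G=K[[x,y]]/(y^3-x^5,x^3y)$ with $k=5$.

### Graded Gorenstein algebras in three variables

Let $O$ be a finite-dimensional Gorenstein quotient of $K[u,v]$, not necessarily local. Choose a linear form $\lambda:O\to K$ for which the pairing $(a,b)\mapsto\lambda(ab)$ is nondegenerate. Orthogonal complements below refer to this pairing.

Let $V_j\subseteq O$ be the image of the polynomials of degree at most $j$, with $V_j=0$ for $j<0$. Fix $r\ge1$ with $V_r=O$. The ring
$$B=\bigoplus_{j\ge0}V_jx^j\subseteq O[x]$$
is standard graded, generated by $x$, $ux$ and $vx$.

Let $\mathfrak c_j$ be the largest ideal of $O$ contained in $V_j$. These ideals are the graded pieces of the conductor of $B$ in $O[x]$, familiar from the theory of Cayley–Bacharach schemes [GKR].

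Put $s=2r+1$ and
$$G=\bigoplus_{j=0}^sV_j\big/(V_j\cap V_{s-j}^\perp).$$
This is a graded quotient ring of $B$, and $\lambda$ induces perfect pairings $G_j\times G_{s-j}\to G_s\cong K$. So $G$ is Gorenstein of socle degree $s$.

Set $t=r+1$ and $k=t+1\le s$. For $j\le t$ we have $V_{s-j}=O$, and hence $G_j=B_j$. Therefore
$$R:=G/\mathfrak m^k=\bigoplus_{j=0}^tV_jx^j.$$

**Proposition 5.2.** *We have $\operatorname{tr}(\omega_R)=\bigoplus_{j=0}^t\mathfrak c_jx^j$. The Teter number of $R$ is the least number of generators of the $O$-module*
$$C=\bigoplus_{j=0}^r\mathfrak c_j/\mathfrak c_{j-1}.$$
*Neither the maps nor the generators are required to be homogeneous.*

*Proof.* Using $\lambda$, identify $W_i$ with $O/V_{t-i}^\perp$. For $a\in V_1$, the element $ax\in R_1$ acts from $W_i$ to $W_{i+1}$ as multiplication by $a$. In particular $W$ is generated by $W_0$, and $W_0=W_1=O$.

Let $\varphi:W\to R$ be homogeneous of degree $j$, with $0\le j<t$. Write $\varphi(w)=\varphi_0(w)x^j$ on $W_0$ and $\varphi(w)=\varphi_1(w)x^{j+1}$ on $W_1$. Linearity over $R$ gives
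$$\varphi_1(aw)=a\varphi_0(w)\qquad(a=1,u,v).$$
So $\varphi_0=\varphi_1$ is $O$-linear. It is multiplication by an element $\gamma$ with $\gamma O\subseteq V_j$, that is, with $\gamma\in\mathfrak c_j$.

Conversely, let $0\le j\le t$ and $\gamma\in\mathfrak c_j$. For $w\in W_i$, define $\varphi_{j,\gamma}(w)=\gamma wx^{i+j}$ if $i+j\le t$, and $\varphi_{j,\gamma}(w)=0$ otherwise. To see that this is well defined, let $i+j\le t$ and $w\in V_{t-i}^\perp$. Since $\gamma O\subseteq V_j\subseteq V_{t-i}$, we have $\lambda(w\gamma O)=0$, and so $w\gamma=0$. The map $\varphi_{j,\gamma}$ commutes with $x$, $ux$ and $vx$, so it is $R$-linear.

Maps of degree $t$ have image in $R_t=\mathfrak c_tx^t$, and there are no nonzero maps of degree outside $[0,t]$. This proves the formula for $T=\operatorname{tr}(\omega_R)$.

We have $V_1\mathfrak c_{j-1}=\mathfrak c_{j-1}$ and $\mathfrak c_t=\mathfrak c_{t-1}=O$. Hence $T/\mathfrak mT=C$.

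An arbitrary homomorphism $W\to R$ is a sum $\sum_{j=0}^r\varphi_{j,\gamma_j}$ plus a map of degree $t$, and the latter has image in $\mathfrak mT$. The image of this homomorphism in $C$ is the image of $W_0$, namely
$$\{(\overline{\gamma_jw})_{j}:\ w\in O\}.$$
This is a cyclic $O$-submodule of $C$, and every cyclic submodule arises in this way. Nakayama's lemma completes the proof. ∎

**Proof of Theorem D(2).** Choose pairwise coprime squarefree polynomials $p_1,\dots,p_{N-1}\in K[v]$, each of degree at least 2 and not divisible by $v$. They exist because $K[v]$ has infinitely many monic irreducible polynomials. Put
$$P_a=v\prod_{i>a}p_i\quad(0\le a<N),\qquad O=K[u,v]/(P_0,\,uP_1,\,\dots,\,u^{N-1}P_{N-1},\,u^N).$$
As a $K[v]$-module, $O=\bigoplus_{a<N}u^aK[v]/(P_a)$. The subspace $V_j$ respects this decomposition: its $a$-th component consists of the classes of polynomials in $v$ of degree at most $j-a$. In particular $1,u,v$ are linearly independent, so $G$ has embedding dimension 3.

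By the Chinese remainder theorem,
$$O\cong K[u]/(u^N)\times\prod_{i=1}^{N-1}\bigl(K[v]/(p_i)\bigr)[u]/(u^i).$$
Thus $O$ is Gorenstein. Call the first factor $O_0$. Every other local factor has length less than $N$ as a module over itself.

As an ideal of $O$, the factor $O_0$ has basis $\varepsilon_a=u^aP_a/v$ for $0\le a<N$. Its nonzero ideals are the spans of $\varepsilon_a,\dots,\varepsilon_{N-1}$. The polynomial $P_a/v$ has the least degree in its class modulo $P_a$. Hence
$$\varepsilon_a\in V_j\iff j\ge\rho_a:=a+\sum_{i>a}\deg p_i.$$
Since $\deg p_i\ge2$, we have $\rho_0>\rho_1>\dots>\rho_{N-1}$. So
$$V_j\cap O_0=\operatorname{span}\{\varepsilon_a:\rho_a\le j\}$$
is an ideal, and it equals $\mathfrak c_j\cap O_0$. This filtration of $O_0$ has $N$ jumps, each of length one.

The $O_0$-component of $C$ is therefore a direct sum of $N$ copies of the residue field, and it needs exactly $N$ generators. Every other local component of $C$ has the same length as the corresponding factor of $O$, so it needs fewer than $N$ generators. Over a finite product of local rings, the number of generators of a module is the maximum of the local numbers. By Proposition 5.2, $R$ has Teter number $N$.

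For $N=2$, take $p_1$ quadratic. One can use $v^2+v+1$ over $\mathbb F_2$, and a quadratic with two distinct nonzero roots over any other field. Then we may take $r=2$. The algebra $G$ has Hilbert function $(1,3,4,4,3,1)$, and $G/\mathfrak m^4$ has Teter number 2.

For this algebra, Theorem A(c) forces $D>4$. On the other hand, $F_{n-1}$ is generated in degrees at least $n$, so (3) gives $D\le s=5$. Hence $k=4=D-1$. ∎
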